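\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\ensuremath{\mathbb{Z}}}
\def\R{\ensuremath{\mathbb{R}}}
\def\F{\ensuremath{\mathbb{F}}}
\def\<{\ensuremath{\langle}}
\def\>{\ensuremath{\rangle}}

\begin{document}

\title[Diagonal splitting polytopes]{Diagonal splitting polytopes of smooth toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the diagonal splitting polytope of every smooth toric Fano variety has lattice width exactly two, as Ewald's conjecture predicts, although the covering radii of these polytopes are unbounded. We also prove a form of the integer decomposition property for smooth polytopes, with bounds independent of the dimension, in which integrality is required along a prescribed lattice projection. We deduce new cases of Ewald's conjecture and of Oda's question on projective normality.
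\end{abstract}

\maketitle

\section{Introduction}

Let $M$ and $N$ be dual lattices of rank $n \geq 1$, and let $X = X(\Sigma)$ be a smooth projective toric variety over $\Z$, given by a fan in $N_\R$ whose rays $\rho$ have primitive generators $v_\rho$. Payne \cite{Payne09} attached to $X$ its \emph{diagonal splitting polytope}
\[
\F_X = \{ u \in M_\R \ | \ -1 \leq \<u, v_\rho\> \leq 1 \mbox{ for all } \rho \}.
\]
He showed that $X \times X$ has a splitting at an integer $q \geq 2$ compatible with the diagonal exactly when the interior of $\F_X$ meets every class in $\frac{1}{q}M/M$. In that case all ample line bundles on $X$ are normally generated.

Most smooth toric varieties fail this test, but two open problems predict that its consequences survive. Oda \cite{Oda} asked whether
\[
H^0(X,L) \otimes H^0(X,L') \rightarrow H^0(X, L \otimes L')
\]
is surjective whenever $L$ and $L'$ are ample. Ewald \cite{Ewald88} conjectured that $\F_X$ contains a basis of $M$ whenever $X$ is Fano. If $X$ is Fano then $\F_X = P \cap -P$, where $P$ is the anticanonical polytope, and Nill has extended Ewald's conjecture to $P \cap -P$ for every smooth lattice polytope $P$ with the origin in its interior; see \cite{CPS}.

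If a centrally symmetric convex body contains a basis of $M$, then every nonzero element of $N$ takes the value one on it. Our first result establishes this consequence of the conjectures of Ewald and Nill in full generality.

\begin{theorem} \label{width}
Let $P$ be a smooth lattice polytope with the origin in its interior, and let $w \in N$ be nonzero. Then $P \cap -P$ contains a point $u$ with $\<u,w\> = 1$.
\end{theorem}

\noindent In particular, if $X$ is Fano then $\F_X$ has lattice width exactly two. Equivalently, the origin is the only interior lattice point of the convex hull of the vectors $\pm v_\rho$.

There is a parallel statement for Oda's question, and it extends to any number of linear functionals. To state it, we use a graded version of the deeply smooth polytopes of Crespo, Pelayo and Santos \cite{CPS}.

\begin{definition}
An ample line bundle on $X$, with polytope $P$, is $k$-deep if $P$ contains $u + e_1 + \cdots + e_j$ whenever $u$ is a vertex, $e_1, \ldots, e_j$ are distinct primitive edge vectors at $u$, and $j \leq k$.
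\end{definition}

\noindent Every ample line bundle is $1$-deep. More generally, a line bundle of degree at least $k$ on every invariant curve is $k$-deep.

\begin{theorem} \label{decomposition}
Let $P$ and $P'$ be the polytopes of $k$-deep line bundles on $X$, and let $\pi: M \rightarrow \Z^k$ be any homomorphism. Then every lattice point in $P + P'$ is a sum $u + u'$ of real points $u \in P$ and $u' \in P'$ such that $\pi(u)$ is in $\pi(M)$.
\end{theorem}

The dimension of $X$ plays no role in this statement. To apply it, we measure how far $X$ is from being diagonally split. A spanning set of vectors in a lattice is \emph{unimodular} if each of its maximal linearly independent subsets is a lattice basis. Chou, Hering, Payne, Tramel and Whitney \cite{CHPTW} proved that $X$ is diagonally split at every $q$ if and only if the $v_\rho$ form a unimodular set.

\begin{definition}
The corank $c(X)$ is the smallest rank of a saturated sublattice $N' \subset N$ such that the images of the $v_\rho$ in $N/N'$ form a unimodular set.
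\end{definition}

\begin{theorem} \label{normal}
If $L$ and $L'$ are ample and $c(X)$-deep, then the multiplication map from $H^0(X,L) \otimes H^0(X,L')$ to $H^0(X, L \otimes L')$ is surjective. In particular, an ample line bundle of degree at least $c(X)$ on every invariant curve is normally generated.
\end{theorem}

\begin{theorem} \label{Ewald}
Let $P$ be a smooth lattice polytope with the origin in its interior whose toric variety has corank at most one. Then $P \cap -P$ contains a basis of $M$.
\end{theorem}

\noindent Thus Oda's question for two ample line bundles, and the conjectures of Ewald and Nill, all have positive answers in corank at most one.

One might hope to go further by showing that the splitting criterion holds up to a bounded factor for every smooth toric Fano variety. Let $\mu(X)$ be the \emph{covering radius} of $\F_X$, the smallest $\mu$ such that the lattice translates of $\mu \F_X$ cover $M_\R$. Our last result bounds $\mu(X)$ in terms of the corank and shows that there is no absolute bound, in spite of Theorem~\ref{width}.

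\begin{theorem} \label{covering}
If $X$ is Fano then $\mu(X) \leq c(X) + 1$. On the other hand, for every integer $b \geq 2$ there is a smooth toric Fano variety $X$ of dimension $b + b^2 + \cdots + b^b$ with $\mu(X) \geq b/2$.
\end{theorem}

\noindent In these examples $\mu(X)$ grows at least as fast as a constant times $\log n / \log \log n$.

\begin{remark}
These results fall short of settling Oda's question or Ewald's conjecture, and they do not address quadratic presentation or the Koszul property. The points produced in Theorems~\ref{width} and~\ref{decomposition} need not be lattice points, and we use the corank to pass from them to lattice points. For the status of the Koszul property on diagonally split varieties, see the correction to \cite{Payne09} in \cite{CHPTW}.
\end{remark}

\begin{remark}
The standard general criteria for normal generation depend on the dimension. Ewald and Wessels \cite{EW91} treated $L^k$ for $k \geq n-1$, and Gubeladze \cite{Gubeladze12} treated line bundles of degree at least $4n(n+1)$ on every invariant curve; neither result assumes smoothness. Theorem~\ref{normal} replaces the dimension by the corank, and for corank zero it is due to Payne. Curtis, Le and Lowen \cite{CLL} answered Oda's question for smooth combinatorial products of simplices, and Corey and Payne \cite{CP} constructed quadratic triangulations of smooth reflexive polytopes through dimension nine.

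Ewald's conjecture is known for deeply monotone polytopes \cite{CPS} and, more generally, in corank zero \cite{Tu24}. Tu \cite{Tu26} has also shown that, for $X$ Fano, $\F_X$ contains a nonzero lattice point if the $v_\rho$ become unimodular after deleting two of them. That notion of defect differs from the corank, which is defined by projection.
\end{remark}

We end the introduction with some varieties of small corank.

\begin{example}
The Hirzebruch surface $F_a$ has ray generators $(1,0)$, $(0,\pm 1)$ and $(-1,a)$, and is not diagonally split for $a > 2$ \cite{Payne09}. Modulo the second coordinate axis these vectors become $0$ and $\pm 1$, so $F_a$ has corank at most one for every $a$.

For examples of large dimension, let $Y$ be any smooth projective toric variety of dimension $k$, with lattice $N_Y$. Let $Z$ be a smooth projective toric variety of corank zero, such as a product of projective spaces or the variety of a smooth transportation polytope. Starting from $Y \times Z$, repeatedly blow up the orbit closure of a cone having at most one ray generator outside $N_Y$. Each new ray generator is congruent modulo $N_Y$ to zero or to a ray generator of $Z$, so the resulting variety has corank at most $k$. By Theorem~\ref{normal}, the $k$th power of every ample line bundle on it is normally generated, whatever the dimension of $Z$ and the number of blowups.
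\end{example}

\section{Preliminaries}

We refer to \cite{Fulton93} for the dictionary between ample line bundles and lattice polytopes. An ample line bundle $L$ on $X$ corresponds to a lattice polytope
\[
P = \{ u \in M_\R \ | \ \<u, v_\rho\> \geq -d_\rho \mbox{ for all } \rho \},
\]
with each $d_\rho$ an integer, whose lattice points index a basis of $H^0(X,L)$. Such polytopes are called smooth. Tensor products correspond to Minkowski sums. The multiplication map for $L$ and $L'$ is therefore surjective exactly when $P \cap (z - P')$ contains a lattice point for every lattice point $z$ in $P + P'$.

Write $\sigma(1)$ for the set of rays of a cone $\sigma$. For a maximal cone $\sigma$, let $u_\sigma$ be the corresponding vertex of $P$, and let $\{e_{\sigma, \rho}\}_{\rho \in \sigma(1)}$ be the basis of $M$ dual to $\{v_\rho\}_{\rho \in \sigma(1)}$. These are the primitive edge vectors at $u_\sigma$, and they do not depend on $L$. If $L$ is $k$-deep and $S \subset \sigma(1)$ has at most $k$ elements then, by convexity,
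\begin{equation} \label{cube}
u_\sigma + \sum_{\rho \in S} t_\rho \, e_{\sigma,\rho} \in P \quad \mbox{ whenever } 0 \leq t_\rho \leq 1.
\end{equation}

The following lemma says that a lattice point stays inside a face when the vertices of the face are moved inward, independently of one another, by at most one step along each edge. The argument is in the spirit of Casagrande's bound on the number of vertices of a simplicial reflexive polytope \cite{Casagrande06}.

\begin{lemma} \label{inner hull}
Let $z$ be a lattice point in the relative interior of the face of $P$ corresponding to a cone $\tau$. For each maximal cone $\sigma \supset \tau$, choose a point
\[
z_\sigma = u_\sigma + \sum_{\rho \in \sigma(1) \smallsetminus \tau(1)} t_{\sigma,\rho} \, e_{\sigma, \rho},
\]
with $0 \leq t_{\sigma,\rho} \leq 1$. Then $z$ is in the convex hull of the points $z_\sigma$.
\end{lemma}

\begin{proof}
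It is enough to find, for each $w \in N_\R$, a cone $\sigma$ with $\<z - z_\sigma, w\> \geq 0$. The cones containing $\tau$ form a complete fan modulo the span of $\tau$. Hence there is a maximal cone $\sigma \supset \tau$ such that $w = \sum_{\rho \in \sigma(1)} a_\rho v_\rho$, with $a_\rho \geq 0$ for $\rho \notin \tau(1)$. If $\rho$ is in $\tau(1)$ then $\<z - z_\sigma, v_\rho\>$ is zero. For the remaining rays of $\sigma$, the number $\<z - u_\sigma, v_\rho\>$ is a positive integer, so
\[
\<z - z_\sigma, v_\rho\> \geq 1 - t_{\sigma,\rho} \geq 0.
\]
The lemma follows.
\end{proof}

We also need the standard integrality property of unimodular sets; see \cite[Chapter~19]{Schrijver86}.

\begin{lemma} \label{slices}
Let $N' \subset N$ be a saturated sublattice such that the images of the $v_\rho$ in $N/N'$ are unimodular, and let $M' \subset M$ be its annihilator. Let
\[
R = \{ u \in M_\R \ | \ a_\rho \leq \<u, v_\rho\> \leq b_\rho \mbox{ for all } \rho \},
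\]
where the $a_\rho$ and $b_\rho$ are integers. If $m$ is in $M$ and $R$ meets $m + M'_\R$, then $R$ contains a point of $m + M'$.
\end{lemma}

\begin{proof}
The intersection of $R$ with $m + M'_\R$ is a nonempty polytope. Let $m + u$ be a vertex. The $v_\rho$ for which one of the two inequalities is an equality at this vertex have images spanning $(N/N')_\R$, so these images include a basis of $N/N'$. The point $u$ takes integer values on this basis. Since $M'$ is dual to $N/N'$, it follows that $u$ is in $M'$.
\end{proof}

\section{Averages of parallelepipeds}

Every translate of a parallelepiped spanned by a full set of independent lattice vectors contains a lattice point. We now show that Minkowski averages of such parallelepipeds have the same property. The proof puts the spanning vectors in radial isotropic position, following Barthe \cite{Barthe98} and Forster \cite{Forster02}, and then takes a nearest lattice point.

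\begin{proposition} \label{averages}
Let $B_1, \ldots, B_s$ be bases of $\R^r$ consisting of vectors in $\Z^r$, and let $\lambda_1, \ldots, \lambda_s$ be nonnegative real numbers with sum one. Then every translate of
\[
Z = \sum_{i=1}^s \lambda_i \sum_{e \in B_i} \textstyle{[-\frac{1}{2}, \frac{1}{2}]} \, e
\]
contains a point of $\Z^r$.
\end{proposition}

\begin{proof}
We may assume that $r$ is positive. Let $a_1, \ldots, a_r$ be the standard basis, and let $a_0$ be its sum. Suppose first that each of the $r+1$ subsets of size $r$ in $\{a_0, \ldots, a_r\}$ occurs among the $B_i$ with positive weight.

For a positive definite symmetric matrix $G$ of determinant one, set
\[
g_i(G) = \sum_{e \in B_i} \log (e^t G e) \quad \mbox{ and } \quad g(G) = \sum_{i=1}^s \lambda_i \, g_i(G).
\]
Hadamard's inequality gives $g_i(G) \geq \log (\det(B_i)^2) \geq 0$. So, on any set where $g$ is bounded above, each $g_i$ of positive weight is bounded. In particular the sums $\sum_{j \neq l} \log (a_j^t G a_j)$, for $0 \leq l \leq r$, are bounded there. Each individual term is a linear combination of these sums, so the diagonal entries of $G$, and hence all of its entries, are bounded. Since the determinant is one, the sublevel sets of $g$ are compact, and $g$ attains its minimum at some $G$.

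At this minimum there is a Lagrange multiplier $\gamma$ such that
\[
\sum_{i} \lambda_i \sum_{e \in B_i} \frac{e \, e^t}{e^t G e} = \gamma \, G^{-1}.
\]
Multiplying by $G$ and taking traces shows that $\gamma = 1$. In terms of the inner product $(x,y) = x^t G y$, this says that
\begin{equation} \label{isotropic}
x = \sum_i \lambda_i \sum_{e \in B_i} \frac{(x,e)}{(e,e)} \, e
\end{equation}
for every $x \in \R^r$.

Given $p \in \R^r$, let $m$ be a lattice point nearest to $p$ for this inner product, and let $x = m - p$. For every lattice vector $e$, neither $m + e$ nor $m - e$ is nearer to $p$, so $|(x,e)| \leq (e,e)/2$. By (\ref{isotropic}), $x$ is in $Z$. Hence $m$ is in $p + Z$.

In general, multiply the weights $\lambda_i$ by $1 - \epsilon$ and add the $r+1$ bases above, each with weight $\epsilon/(r+1)$. The resulting zonotopes $Z_\epsilon$ converge to $Z$ as $\epsilon$ tends to zero, and each $p + Z_\epsilon$ contains a lattice point. These lattice points lie in a bounded set, so one of them occurs for arbitrarily small $\epsilon$, and it lies in $p + Z$.
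\end{proof}

\section{Multiplication of sections}

Lemma~\ref{inner hull} lets us choose a few edges at every vertex of $P + P'$ and then divide each of them freely between $P$ and $P'$. This produces a large zonotope inside $P \cap (z - P')$, to which Proposition~\ref{averages} applies.

\begin{proof}[Proof of Theorem~\ref{decomposition}]
Let $z$ be a lattice point in $P + P'$, and let $\tau$ be the cone corresponding to the face that contains $z$ in its relative interior. Let $\Lambda = \pi(\tau^\perp \cap M)$. This is a lattice of rank at most $k$.

For each maximal cone $\sigma \supset \tau$, the vectors $e_{\sigma,\rho}$ with $\rho \in \sigma(1) \smallsetminus \tau(1)$ form a basis of $\tau^\perp \cap M$. Choose a subset $S_\sigma \subset \sigma(1) \smallsetminus \tau(1)$ such that the vectors $\pi(e_{\sigma,\rho})$, for $\rho \in S_\sigma$, form a basis of the real vector space $\Lambda_\R$. Then $S_\sigma$ has at most $k$ elements.

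Let $u_\sigma$ and $u'_\sigma$ be the vertices of $P$ and $P'$. By Lemma~\ref{inner hull}, applied to $P + P'$, there are nonnegative numbers $\lambda_\sigma$ with sum one such that
\[
z = \sum_{\sigma \supset \tau} \lambda_\sigma \Big( u_\sigma + u'_\sigma + \sum_{\rho \in S_\sigma} e_{\sigma,\rho} \Big).
\]
For any numbers $t_{\sigma,\rho}$ in $[0,1]$, set
\begin{align*}
u &= \sum_{\sigma \supset \tau} \lambda_\sigma \Big( u_\sigma + \sum_{\rho \in S_\sigma} t_{\sigma,\rho} \, e_{\sigma,\rho} \Big), \\
u' &= \sum_{\sigma \supset \tau} \lambda_\sigma \Big( u'_\sigma + \sum_{\rho \in S_\sigma} (1 - t_{\sigma,\rho}) \, e_{\sigma,\rho} \Big).
\end{align*}
Then $u + u' = z$. Both line bundles are $k$-deep, so (\ref{cube}) shows that $u$ is in $P$ and $u'$ is in $P'$.

Fix one maximal cone $\sigma_0 \supset \tau$. Each difference $u_\sigma - u_{\sigma_0}$ lies in $\tau^\perp$. Therefore, as the $t_{\sigma,\rho}$ vary, the point $\pi(u - u_{\sigma_0})$ ranges over a translate in $\Lambda_\R$ of
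\[
\sum_{\sigma \supset \tau} \lambda_\sigma \sum_{\rho \in S_\sigma} \textstyle{[-\frac{1}{2}, \frac{1}{2}]} \, \pi(e_{\sigma,\rho}).
\]
By Proposition~\ref{averages}, we can choose the $t_{\sigma,\rho}$ so that $\pi(u - u_{\sigma_0})$ is in $\Lambda$. Since $u_{\sigma_0}$ is a lattice point, $\pi(u)$ is then in $\pi(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{normal}]
Let $c = c(X)$, and choose $N'$ of rank $c$ as in the definition of the corank. Let $M'$ be its annihilator, and let $\pi$ be the projection from $M$ to $M/M' \cong \Z^c$. For a lattice point $z$ in $P + P'$, the polytope $R = P \cap (z - P')$ has the form considered in Lemma~\ref{slices}. By Theorem~\ref{decomposition}, it meets $m + M'_\R$ for some $m \in M$, so it contains a lattice point. This proves surjectivity.

An ample line bundle $L$ of degree at least $c$ on every invariant curve is $c$-deep, and so are its positive powers. Taking $L'$ to be each of these powers shows that $L$ is normally generated.
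\end{proof}

\section{Widths and covering radii}

We now turn to $P \cap -P$. In this section the origin is in the interior of $P$, so
\begin{equation} \label{negative}
\<u_\sigma, v_\rho\> \leq -1 \quad \mbox{ for every } \rho \in \sigma(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{width}]
For a real number $h$, let $P_h$ be the set of points in $P$ where $w$ takes the value $h$. The function $w$ is integral on the vertices of $P$ and takes both signs on $P$, so $P_h$ is nonempty for $-1 \leq h \leq 1$. We must show that the origin is in $P_1 + P_{-1}$. For this it suffices to find, for each $p \in N_\R$, points $u_+ \in P_1$ and $u_- \in P_{-1}$ with
\[
\<u_+ + u_-, p\> \leq 0.
\]

This inequality is unchanged if we add a real multiple of $w$ to $p$. The minimum of $p$ on $P_h$ is a convex function of $h$ and has a supporting line at $h = 0$. After subtracting from $p$ the corresponding multiple of $w$, we may assume that the face $F$ of $P$ on which $p$ is minimal meets $P_0$. We claim that $P_1$ then contains a point $u_+$ with $\<u_+, p\> \leq 0$.

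Suppose first that $w$ is positive somewhere on $F$. Then it is at least one at some vertex of $F$, so $F$ meets $P_1$. Since $P$ contains the origin, $p$ is nonpositive on $F$, and the claim follows.

Otherwise the maximum of $w$ on $F$ is zero, and it is attained at a vertex $u_\sigma$. This vertex minimizes $p$ on $P$, so $p$ lies in $\sigma$. It does not maximize $w$ on $P$, so some primitive edge vector $e$ at $u_\sigma$ satisfies $\<e, w\> \geq 1$. The point
\[
u_+ = u_\sigma + \frac{e}{\<e,w\>}
\]
lies between $u_\sigma$ and $u_\sigma + e$, and hence in $P_1$. For each ray $\rho$ of $\sigma$, the number $\<e, v_\rho\>$ is zero or one, so (\ref{negative}) gives $\<u_+, v_\rho\> \leq 0$. Since $p$ is a nonnegative combination of these $v_\rho$, we have $\<u_+, p\> \leq 0$, as claimed.

The same argument, with the same $p$ and with $-w$ in place of $w$, gives $u_- \in P_{-1}$ with $\<u_-, p\> \leq 0$. This proves the theorem.
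\end{proof}

\begin{remark}
Smoothness cannot be omitted, even for reflexive polygons. If $P$ is the triangle with vertices $(1,0)$, $(0,1)$ and $(-1,-1)$, then the points of $P \cap -P$ satisfy $x + y \leq 1$ and $2x - y \leq 1$, so $x \leq 2/3$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{Ewald}]
Choose $N'$ of rank at most one as in the definition of the corank, and let $M'$ be its annihilator. Choose a basis of $N/N'$ among the images of the $v_\rho$. By unimodularity and Cramer's rule, every other image has coordinates $0$ or $\pm 1$ in this basis. So the dual basis of $M'$ lies in $\F_X$, which is contained in $P \cap -P$. If $N'$ is zero, we are done.

Otherwise, let $w$ generate $N'$, and choose $m \in M$ with $\<m,w\> = 1$. By Theorem~\ref{width}, $P \cap -P$ meets $m + M'_\R$. By Lemma~\ref{slices}, it contains a point of $m + M'$. This point completes the basis of $M'$ to a basis of $M$.
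\end{proof}

The varieties in Theorem~\ref{covering} are towers of projective bundles indexed by a tree. They are modeled on Hoffman's example in discrepancy theory, in which sets of siblings are played against paths from the root; see \cite[Chapter~4]{Matousek99}.

\begin{proof}[Proof of Theorem~\ref{covering}]
We begin with the upper bound. Let $P$ be the anticanonical polytope, let $c = c(X)$, and let $M'$ and $\pi$ be as in the proof of Theorem~\ref{normal}.

We claim that every $p \in M_\R$ is congruent modulo $M + M'_\R$ to a point of $c \, \F_X$. This is clear if $c$ is zero. Otherwise choose, for each maximal cone $\sigma$, a set $S_\sigma$ of $c$ rays of $\sigma$ such that the vectors $\pi(e_{\sigma,\rho})$, for $\rho \in S_\sigma$, are linearly independent. Lemma~\ref{inner hull} gives a convex combination
\[
0 = \sum_\sigma \lambda_\sigma \Big( u_\sigma + \frac{1}{2c} \sum_{\rho \in S_\sigma} e_{\sigma,\rho} \Big).
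\]
The polytope $P$ contains $u_\sigma + \sum_{\rho \in S_\sigma} t_\rho \, e_{\sigma,\rho}$ whenever $0 \leq t_\rho \leq 1/c$. Hence it contains $\frac{1}{c} Z$, where
\[
Z = \sum_\sigma \lambda_\sigma \sum_{\rho \in S_\sigma} \textstyle{[-\frac{1}{2}, \frac{1}{2}]} \, e_{\sigma,\rho}.
\]
Since $Z$ is symmetric, it lies in $c \, \F_X$. The claim now follows from Proposition~\ref{averages}, applied to $\pi(Z)$.

Write $p = u + m + y$, with $u \in c \, \F_X$, $m \in M$ and $y \in M'_\R$. Apply Lemma~\ref{slices} to the slice $M'_\R$, with $a_\rho$ and $b_\rho$ the floor and ceiling of $\<y, v_\rho\>$. This gives $m' \in M'$ such that $y - m'$ is in $\F_X$. Then $p - m - m'$ is in $(c+1) \F_X$, as required.

For the lower bound, consider the rooted tree of depth $b$ in which every node $a$ of depth less than $b$ has a set $C(a)$ of $b$ children. Let $M$ have one coordinate $u_a$ for each node other than the root, and set $u_a = 0$ at the root. The rank of $M$ is $b + b^2 + \cdots + b^b$. Let $P$ be defined by the following group of $b+1$ inequalities for each node $a$ that is not a leaf:
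\begin{equation} \label{tree}
u_j \geq -1 \ \mbox{ for } j \in C(a), \qquad b \, u_a - \sum_{j \in C(a)} u_j \geq -1.
\end{equation}
In the coordinates $y_a = u_a + 1$, these say that the $y_j$, for $j \in C(a)$, are nonnegative and have sum at most $b \, y_a + 1$. So $P$ is bounded. Since $b \, y_a + 1$ is positive on $P$, at most $b$ inequalities in each group are equalities at any point of $P$, and therefore exactly $b$ are equalities at a vertex.

Conversely, choose $b$ inequalities from each group. When the nodes are ordered by depth, the resulting system of equations is block triangular, with diagonal blocks of determinant $\pm 1$. Solving it from the root downward gives a lattice point in $P$. It follows that $P$ is a smooth lattice polytope and that each inequality in (\ref{tree}) defines a facet at lattice distance one from the origin. Thus $P$ is the anticanonical polytope of a smooth toric Fano variety $X$.

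Suppose $\mu < b/2$, and suppose that $\mu \F_X$ contains a point $u$ such that each $u_a$ is congruent modulo $\Z$ to half the depth of $a$. For every child $j$ of a node $a$, the difference $u_j - u_a$ is half an odd integer. If all $b$ of these differences were negative, then
\[
b \, u_a - \sum_{j \in C(a)} u_j \geq b/2 > \mu,
\]
which is impossible. So every node $a$ that is not a leaf has a child $j$ with $u_j \geq u_a + 1/2$. Descending from the root, we reach a leaf $j$ with $u_j \geq b/2 > \mu$, which is again impossible. Therefore $\mu \F_X$ misses a class in $\frac{1}{2}M/M$, and $\mu(X) \geq b/2$.
\end{proof}

\begin{remark}
The polytopes just constructed are combinatorial products of simplices, so Oda's question has a positive answer for the corresponding varieties \cite{CLL}. Normal generation on a smooth toric Fano variety therefore need not come from Payne's criterion, even if $\F_X$ is first enlarged by a fixed factor.
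\end{remark}

\end{document}
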